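# An elementary proof of the Fu–Isaev–Krantz theorem on non-Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Isaev and Krantz found a bounded pseudoconvex circular domain in $\mathbb C^n$, $n\ge3$, with real-analytic boundary and non-compact automorphism group, that is not biholomorphic to any Reinhardt domain. We give a short, self-contained proof for the same domain. Its one substantial analytic ingredient is that the Fourier coefficients of a non-negative function are bounded by its mean. The proof also shows that the domain is not a holomorphic retract of a Reinhardt domain of any dimension.

## 1. Introduction

A domain in $\mathbb C^N$ is *Reinhardt* if it is invariant under the rotation of each coordinate separately. It is *circular* if it is invariant under multiplication by $e^{it}$, $t\in\mathbb R$. We do not assume that Reinhardt domains are bounded or contain the origin.

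For $w=(u,v)\in\mathbb C^2$ put
$$
Q(w)=(u^2+v^2,\ \sqrt2\,uv),\qquad
P(w)=|Q(w)|^2=|u|^4+|v|^4+(\bar uv+u\bar v)^2,
$$
and let
$$
G=\{w\in\mathbb C^2:P(w)<1\},\qquad
\Omega_n=\{(z,w)\in\mathbb C^{n-2}\times\mathbb C^2:|z|^2+P(w)<1\}.
$$

The following is the main result of [FIK] (Theorem 1 there and the remark after it).

**Theorem 1 (Fu–Isaev–Krantz).** *For every $n\ge3$, $\Omega_n$ is a bounded, pseudoconvex, circular domain with smooth real-analytic boundary and non-compact automorphism group. It is not biholomorphic to any Reinhardt domain.*

### What was known

The domain $\Omega_n$ and its non-compact family of automorphisms come from Bedford and Pinchuk [BP]; see also the survey [IK]. The difficulty is the last sentence of the theorem.

The proof in [FIK] first extends automorphisms smoothly to the boundary [BL], which rests on regularity of the Bergman projection. It then determines $\operatorname{Aut}(\Omega_3)$ from the rank of the Levi form and H. Cartan's linearity theorem. Finally it compares dimensions with Kruzhilin's classification of the automorphism groups of hyperbolic Reinhardt domains [Kr]. An observation of Gifford, Isaev and Krantz [GIK, Proposition 1.1] reduces this comparison to a parity check, which still depends on [Kr]. I know of no simpler published proof.

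One can also reduce the problem to one about linear maps, using either the conjugacy of maximal compact subgroups of a connected Lie group or the Braun–Kaup–Upmeier theorem on linear equivalence of circular domains [BKU]. These routes rest on the Lie theory of automorphism groups, and they still require a linear computation such as Step 3 below.

### What is new

The proof below uses none of these results. It needs no boundary regularity, Lie theory, linearity theorem or classification, and it does not compute $\operatorname{Aut}(\Omega_n)$. It treats all $n$ at once and gives the following stronger statement, which I have not found in the literature.

**Theorem 2.** *Let $D\subset\mathbb C^N$ be a Reinhardt domain, with $N$ arbitrary. There are no holomorphic maps $f:G\to D$ and $p:D\to G$ with $p\circ f=\mathrm{id}_G$.*

Since $G$ is a holomorphic retract of $\Omega_n$, it follows that $\Omega_n$ is not a holomorphic retract of any Reinhardt domain. In particular, no product $\Omega_n\times M$ with a complex manifold $M$ is biholomorphic to a Reinhardt domain.

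The idea is that, to first order, the identity map of $G$ can be deformed in only one direction, whereas the rotations of $D$ would supply two.

The inequality in Lemma 3 is Carathéodory's classical bound on Fourier coefficients. Expanding a vector field into homogeneous parts and testing it on complex lines is familiar from the theory of unit balls of Banach spaces [KU, S]. Pushing a flow down to a retract is the idea of Stachó's projection principle [S]. No result from those papers is used.

Section 2 contains the whole proof of Theorems 1 and 2. Section 3 is independent of it and gives an elementary proof of the second theorem of [FIK], which concerns $\mathbb C^2$.

## 2. Proof of Theorems 1 and 2

Let $\Delta$ be the unit disc. A *smooth family* on a domain $U$ is a smooth map $\mathbb R\times U\to U$, $(t,x)\mapsto h_t(x)$, that is holomorphic in $x$. The maps $h_t$ need not be invertible. A dot denotes $\partial/\partial t$ at $t=0$.

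**Lemma 3.** *Let $g_t(\zeta)=\sum_j\gamma_j(t)\zeta^j$ be a smooth family on $\Delta$ with $g_0(\zeta)=\zeta^2$, and put $\gamma_j=0$ for $j<0$. Then*
$$
\dot\gamma_{2+k}+\overline{\dot\gamma_{2-k}}=0\qquad\text{for all }k\ge0.
$$

*Proof.* The $\gamma_j$ are smooth by Cauchy's formula. For $0<r<1$ the function
$$
\theta\mapsto 2-2\operatorname{Re}\big(e^{-2i\theta}g_t(re^{i\theta})\big)
$$
is non-negative. So the modulus of its $k$-th Fourier coefficient is at most its mean. Letting $r\to1$ gives
$$
\big|\gamma_{2+k}(t)+\overline{\gamma_{2-k}(t)}\big|\le 2-2\operatorname{Re}\gamma_2(t)\qquad(k\ge1).
$$
The right side is non-negative and vanishes at $t=0$, so its derivative there is zero. This is the case $k=0$. It also shows that the left side is $o(|t|)$, which gives the cases $k\ge1$. ∎

**Lemma 4.** *If $h_t$ is a smooth family on $G$ with $h_0=\mathrm{id}$, then $\dot h(w)=aw$ for a constant $a\in\mathbb C$.*

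*Proof.* Expand the holomorphic map $\dot h$ at the origin as $\sum_{j\ge0}Y_j$, where $Y_j=(A_j,B_j)$ is homogeneous of degree $j$. With $\langle\cdot,\cdot\rangle$ the standard Hermitian product, put
$$
L_j=\langle Q'(w)Y_j(w),Q(w)\rangle
=2(uA_j+vB_j)(\bar u^2+\bar v^2)+2(vA_j+uB_j)\,\bar u\bar v. \tag{1}
$$
This is a homogeneous polynomial of degree $j+3$ in $u,v,\bar u,\bar v$.

*Step 1: restriction to lines.* Fix $w$ with $P(w)=1$ and set
$$
g_t(\zeta)=\langle Q(h_t(\zeta w)),Q(w)\rangle,\qquad\zeta\in\Delta.
$$
Then $|g_t|<1$ by the Cauchy–Schwarz inequality, and $g_0(\zeta)=\zeta^2$. Since $Q'(\zeta w)=\zeta Q'(w)$, we have
$$
\dot g(\zeta)=\sum_{j\ge0}L_j(w)\,\zeta^{j+1}.
$$
Lemma 3, for $k=0$, $k=1$ and $k\ge2$ respectively, gives
$$
\operatorname{Re}L_1=0,\qquad L_2=-\sqrt P\;\overline{L_0},\qquad L_j=0\quad(j\ge3) \tag{2}
$$
on $\{P=1\}$. By homogeneity under positive dilations, (2) holds on all of $\mathbb C^2$.

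*Step 2: $\dot h$ is linear.* By (2), $L_2^2=P\,\overline{L_0}^{\,2}$. If $L_0\not\equiv0$, unique factorization makes $P$ a square in $\mathbb C[u,v,\bar u,\bar v]$. But setting $u=\bar u=x$ and $v=\bar v=1$ turns $P$ into $x^4+4x^2+1$, which has simple roots. Hence $L_0=L_2=0$.

Thus $L_j=0$ for every $j\ne1$. For these $j$, the coefficients of $\bar u^2$ and $\bar u\bar v$ in (1) give
$$
uA_j+vB_j=0,\qquad vA_j+uB_j=0.
$$
The determinant $u^2-v^2$ is not identically zero, so $Y_j=0$.

*Step 3: the linear part is scalar.* Write $Y_1=(au+bv,\ cu+dv)$. Then
$$
\tfrac12L_1=\big(au^2+(b+c)uv+dv^2\big)(\bar u^2+\bar v^2)+\big(cu^2+(a+d)uv+bv^2\big)\bar u\bar v .
$$
In the identity $L_1+\overline{L_1}=0$, the coefficients of $u^2\bar u^2$, $u^2\bar v^2$, $uv\bar u^2$ and $uv\bar v^2$ give
$$
a+\bar a=0,\qquad a+\bar d=0,\qquad b+c+\bar c=0,\qquad b+c+\bar b=0.
$$
The first two equations give $d=a$. The last two give $c=b$ and $2b=-\bar b$, so $b=c=0$. ∎

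**Proof of Theorem 2.** Suppose that $f=(f_1,\dots,f_N)$ and $p$ exist. Let $R^k_t:D\to D$ multiply the $k$-th coordinate by $e^{it}$. Lemma 4, applied to $h_t=p\circ R^k_t\circ f$, gives
$$
i\,f_k(w)\,(\partial_kp)(f(w))\in\mathbb Cw\qquad(w\in G,\ 1\le k\le N), \tag{3}
$$
where $\partial_kp$ is the $k$-th complex partial derivative of $p$.

The set $G$ is star-shaped, hence connected. So we can choose $w\in G$ at which every $f_k$ that is not identically zero is non-zero. Differentiating $p\circ f=\mathrm{id}$ at $w$ gives
$$
\xi=\sum_{k:\ f_k\not\equiv0}\big(f_k'(w)\,\xi\big)\,(\partial_kp)(f(w))\qquad\text{for all }\xi\in\mathbb C^2.
$$
By (3), every term on the right lies in $\mathbb Cw$. So $\mathbb C^2\subset\mathbb Cw$, which is absurd. ∎

**Proof of Theorem 1.** Suppose that $\Phi:\Omega_n\to D$ is a biholomorphism onto a Reinhardt domain. Let $f(w)=\Phi(0,w)$, and let $p:D\to G$ be the $w$-component of $\Phi^{-1}$. Then $p\circ f=\mathrm{id}_G$, contradicting Theorem 2.

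It remains to check the routine properties. Put $\rho=|z|^2+|Q(w)|^2$.

- We have $\rho\ge|z|^2+|u|^4+|v|^4$, so $\Omega_n$ is bounded.
- We have $\rho(\lambda z,\lambda w)=|\lambda|^2|z|^2+|\lambda|^4P(w)$, so $\Omega_n$ is circular and star-shaped.
- On $\{\rho=1\}$ the radial derivative $2|z|^2+4P$ of the polynomial $\rho$ is positive, so the boundary is smooth and real-analytic.
- The function $\rho$ is a sum of squared moduli of holomorphic functions. It is therefore plurisubharmonic, and $\Omega_n$ is pseudoconvex.

Finally, write $z=(z_1,z')$, where $z'$ is absent if $n=3$. For $-1<s<1$ define an automorphism of $\Delta\times\mathbb C^{n-1}$ by
$$
M_s(z_1,z',w)=\Big(\frac{z_1+s}{1+sz_1},\ \mu^2z',\ \mu w\Big),\qquad
\mu=\frac{(1-s^2)^{1/4}}{(1+sz_1)^{1/2}}.
$$
It satisfies $1-\rho\circ M_s=|\mu|^4(1-\rho)$, so it restricts to an automorphism of $\Omega_n$. Since $M_s(0)=(s,0,\dots,0)$ tends to the boundary as $s\to1$, the group $\operatorname{Aut}(\Omega_n)$ is non-compact. ∎

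## 3. The companion theorem in $\mathbb C^2$

The proof of the following result in [FIK] also relies on Kruzhilin's classification.

**Theorem 5** ([FIK, Theorem 2])**.** *There is a bounded, non-pseudoconvex domain in $\mathbb C^2$ with non-compact automorphism group that is not biholomorphic to any Reinhardt domain, and whose boundary is smooth and real-analytic except at one point. That point is an orbit accumulation point.*

We use a different example from [FIK], namely a ball with a closed horoball removed. The domain and its automorphism group are known from Isaev's classification [I]. The argument below does not use that classification.

*Proof.* Let $B$ be the unit ball in $\mathbb C^2$, and let
$$
E=\{(x,y)\in\mathbb C^2:|x|^2+|y|^2+|1-x|^2\le1\},\qquad U=B\setminus E.
$$
The closed ellipsoid $E$ lies in $B\cup\{(1,0)\}$. So $\partial U=\partial B\cup\partial E$ is smooth and real-analytic except at $(1,0)$. Along $\partial E\setminus\{(1,0)\}$ the Levi form of $\partial U$ is negative, so $U$ is not pseudoconvex.

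Put $\delta(z,w)=\operatorname{Re}z-|w|^2$ for $(z,w)\in\mathbb C^2$. Under the Cayley transform $z=\frac{1+x}{1-x}$, $w=\frac y{1-x}$, we have $\delta=(1-|x|^2-|y|^2)/|1-x|^2$. Thus $B$ and $U$ correspond to
$$
S=\{\delta>0\}\qquad\text{and}\qquad W=\{0<\delta<1\}.
$$
The set $W$ is homeomorphic to $(0,1)\times\mathbb R^3$, so $U$ is connected. The translations $z\mapsto z+it$ preserve $W$, and the corresponding orbits in $U$ tend to $(1,0)$. It remains to show that $W$ is not biholomorphic to a Reinhardt domain.

*Holomorphic functions on $W$ extend to $S$.* This is Hartogs' argument. The fibre of $W$ over $z$ is $\{\operatorname{Re}z-1<|w|^2<\operatorname{Re}z\}$. So a holomorphic function on $W$ has a Laurent expansion $\sum a_k(z)w^k$, with each $a_k$ holomorphic on $\operatorname{Re}z>0$. For $0<\operatorname{Re}z<1$ the fibres are discs, so $a_k\equiv0$ for $k<0$. The series therefore converges locally uniformly on $S$.

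*Automorphisms of $W$ preserve $\delta$.* Let $F=(F_1,F_2)\in\operatorname{Aut}(W)$, and extend it to $S$. The function $\delta\circ F=\operatorname{Re}F_1-|F_2|^2$ is superharmonic along complex lines. On each disc $\{z\}\times\{|w|^2<\operatorname{Re}z\}$ it is positive near the rim, hence everywhere. So $F(S)\subset S$, and likewise for the extension of $F^{-1}$. By the identity theorem $F\in\operatorname{Aut}(S)$. Hence $F$ preserves $S\setminus W=\{\delta\ge1\}$.

Now fix $w$. On the strip $\{z:0<\delta(z,w)<1\}$, the function $\delta\circ F-\delta$ is bounded and superharmonic, with non-negative lower limits on both edges. Add $\varepsilon\operatorname{Re}\sqrt z$, apply the minimum principle, and let $\varepsilon\downarrow0$. This gives $\delta\circ F\ge\delta$ on $W$. The same holds for $F^{-1}$, so
$$
\operatorname{Re}F_1-|F_2|^2=\operatorname{Re}z-|w|^2. \tag{4}
$$

*Involutions.* Applying $\partial_z\partial_{\bar z}$ and $\partial_w\partial_{\bar w}$ to (4) gives $\partial_zF_2=0$ and $|\partial_wF_2|=1$. Hence $F_2=\lambda w+b$ for constants $\lambda$ and $b$, and $F\mapsto\lambda$ is a group homomorphism.

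Suppose that $F\circ F=\mathrm{id}$, so that $\lambda=\pm1$. If $\lambda=1$, then $2b=0$. Now (4) gives $F_1=z+is$ with $s$ a real constant, and $2s=0$, so $F=\mathrm{id}$. Thus every automorphism of order two has $\lambda=-1$. Consequently the product of two such automorphisms never has order two.

On a Reinhardt domain in $\mathbb C^2$, however, the two coordinate sign changes and their product all have order two. So $W$ is not biholomorphic to a Reinhardt domain. ∎
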